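\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb,amscd,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bz}{\mathbb Z}
\newcommand{\bq}{\mathbb Q}
\newcommand{\bg}{\mathbb G}
\newcommand{\bF}{\mathbb F}
\newcommand{\bp}{\mathbb P}
\newcommand{\co}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[The correction factor at $s=1$]{The correction factor at $s=1$ and a valuative criterion for finiteness of eh-cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The correction factor $C(\X,1)$ in the special value conjecture of Flach and Morin involves the eh-cohomology of the structure sheaf on the closed fibres of $\X$. Without assuming resolution of singularities, we show that coherence of this cohomology is equivalent to a condition on one valuation ring at a time. We also exhibit a gap in the computation of $C(\X,1)$ by Flach and Siebel and close it by a different argument. This gives $C(\X,1)=1$ unconditionally for $\dim\X\leq 4$. We do not prove the valuative condition in general.
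\end{abstract}

\maketitle

\section{Introduction}

Consider a regular scheme $\X$ of dimension $d$, proper and flat over $\Spec(\bz)$. The conjecture of Flach and Morin \cite{FM}[Conj. 5.12] describes $\zeta^*(\X,n)$ by a fundamental line and a rational number
\[ C(\X,n)=\prod_p|c_p(\X,n)|_p. \]
The factor $c_p(\X,n)$ is defined using Geisser's eh-topology \cite{Geisser} on $\X_{\bF_p}$. For $n=1$ it involves the Euler characteristic of $R\Gamma(\X_{\bF_p,eh},\co)$, so its definition presupposes that this complex has finite cohomology. Geisser deduces this finiteness from a strong form $R(\bF_p,d-1)$ of resolution of singularities \cite{Geisser}[Def. 2.4, Cor. 4.8]. Under the same hypothesis, Flach and Siebel assert that $C(\X,1)=1$ \cite{FS}[Prop. 2.1].

Our first result shows that the finiteness problem is local on the space of valuations. Let $k$ be a perfect field. For a finitely generated $k$-algebra $A$ put $H^i_{eh}(A)=H^i(\Spec(A)_{eh},\co)$. We prove in Prop. \ref{criterion} that, for each $e\geq0$, the following are equivalent.
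\begin{itemize}
\item For all $A$ of dimension $\leq e$, the $A$-modules $H^i_{eh}(A)$ are finitely generated.
\item For every domain $A$ of dimension $\leq e$ and every valuation ring $V\supseteq A$ of its fraction field, there is a finitely generated algebra $A\subseteq A'\subseteq V$ such that $H^i_{eh}(A)\to H^i_{eh}(A')$ is zero for all $i>0$.
\end{itemize}
Both imply that $H^i(Z_{eh},\co)$ is finite dimensional for every proper $Z$ of dimension $\leq e$. So for this finiteness question there is no counterpart of the patching problem that separates local uniformization from resolution.

Our second result concerns the value of $C(\X,1)$. The argument of \cite{FS} identifies the eh-cohomology of $\co$ on a proper scheme with the coherent cohomology of its seminormalization. This identification is correct for curves, so the results of \cite{FS} on arithmetic surfaces are not affected. It fails, however, for the cone over a plane quartic (Remark \ref{cone}). We give another proof of the comparison of Euler characteristics \cite{FS}[Prop. 2.2] for which it was used. Together with the theorems of Cossart and Piltant on threefolds this gives
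\[ C(\X,1)=1\qquad\text{for } d\leq4. \]

These results fall short of the natural goal, which is an unconditional definition and computation of $C(\X,1)$ in every dimension. We were unable to verify the valuative condition for $e\geq4$. The second result repairs the proof of a statement due to Flach and Siebel and is not a new statement. No new case of the special value conjecture itself is proved here.

In characteristic zero, coherence of the cdh-cohomology of $\co$ is deduced from resolution in \cite{CHSW}[Lemma 6.5]. The study of $\co$ and of differential forms in the cdh- and eh-topologies by means of valuation rings is due to Huber and Kelly \cite{HK}. The device of killing cohomology one step at a time, so that a long enough composite vanishes in the derived category, is familiar from Bhatt's work on splinters \cite{Bhatt}. The main outside ingredient in section \ref{sec:euler} is the pro-cdh descent theorem of Elmanto and Morrow \cite{EM}.

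Section \ref{sec:euler} compares the Euler characteristics attached to $\co$ and $\bg_m$ and computes $C(\X,1)$. Section \ref{sec:val}, which is independent of it, proves the valuative criterion.

\section{Euler characteristics for $\co$ and $\bg_m$}\label{sec:euler}

All schemes over a field are separated and of finite type. We write $\co$ and $\bg_m$ also for the associated eh-sheaves. Under resolution these agree with the sheaves used in \cite{FM}, by \cite{FS}[Lemma 5]. For $\tau\in\{et,eh\}$ set
\[ R\Gamma(Z_\tau,\bg_m)^\wedge:=R\varprojlim_\nu R\Gamma(Z_\tau,\bg_m\otimes^L\bz/p^\nu)=R\Gamma(Z_\tau,\bz_p(1))[1]. \]
For $Z$ proper over $\bF_p$ define
\begin{align*}
N(Z)&:=\Cone\bigl(R\Gamma(Z_{et},\co)\to R\Gamma(Z_{eh},\co)\bigr),\\
M(Z)&:=\Cone\bigl(R\Gamma(Z_{et},\bg_m)^\wedge\to R\Gamma(Z_{eh},\bg_m)^\wedge\bigr).
\end{align*}
Call a complex $K$ \emph{finite} if $\bigoplus_jH^j(K)$ is a finite group, and in that case put
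\[ \chi(K)=\sum_j(-1)^j\ord_p\#H^j(K). \]
Call $Z$ \emph{balanced} if $M(Z)$ and $N(Z)$ are finite and $\chi(M(Z))=\chi(N(Z))$.

\begin{prop}\label{balanced}
Under $R(\bF_p,e)$, every proper $\bF_p$-scheme of dimension $\leq e$ is balanced.
\end{prop}

\begin{proof}
We use induction on $\dim Z$, starting from the empty scheme. By Lemma \ref{nil} below we may assume that $Z$ is reduced. Resolving the irreducible components gives a proper morphism $\widetilde Z\to Z$ with $\widetilde Z$ smooth, which is an isomorphism over a dense open $U\subseteq Z$ with dense preimage. By \cite{Geisser}[Thm. 4.3, Thm. 4.7] we have $M(\widetilde Z)=N(\widetilde Z)=0$, so $\widetilde Z$ is balanced.

By \cite{RG}[5.7.12] there is an ideal $I\subseteq\co_Z$, trivial on $U$, whose blowup $Z'$ dominates $\widetilde Z$. Then $Z'$ is also the blowup of $\widetilde Z$ in $I\co_{\widetilde Z}$. Indeed, the universal property gives morphisms in both directions, and they are inverse to each other on the schematically dense open $U$.

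The centres and exceptional divisors of these two blowups have dimension $<\dim Z$, so they are balanced by induction. Lemma \ref{blowup} below, applied first to $Z'\to\widetilde Z$ and then to $Z'\to Z$, shows that $Z'$ and $Z$ are balanced.
\end{proof}

\begin{lemma}\label{nil}
Let $Z_0\subseteq Z$ be defined by a nilpotent ideal $J$. Then $Z$ is balanced if and only if $Z_0$ is.
\end{lemma}

\begin{proof}
We may assume $J^2=0$. The two schemes have the same eh-cohomology. On $Z_{et}$ the kernels of $\co_Z\to\co_{Z_0}$ and $\bg_{m,Z}\to\bg_{m,Z_0}$ are $J$ and $1+J\cong J$. The complex $R\Gamma(Z,J)$ is finite and killed by $p$, hence $p$-complete. So $N(Z)\to N(Z_0)$ and $M(Z)\to M(Z_0)$ both have fibre $R\Gamma(Z,J)[1]$.
\end{proof}

\begin{lemma}\label{blowup}
Let $f:Z'\to Z$ be the blowup of a proper $\bF_p$-scheme in an ideal $I$. Put $Y_n=V(I^n)$ and $Y_n'=f^{-1}(Y_n)$. For $n\gg0$, both $R\Gamma((-)_{et},\co)$ and $R\Gamma((-)_{et},\bg_m)^\wedge$ send
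\begin{equation}\label{square}
\begin{CD} Y_n'@>>>Z'\\ @VVV @VVfV\\ Y_n@>>>Z\end{CD}
\end{equation}
to a homotopy cartesian square. If $Y_1$ and $Y_1'$ are balanced, then $Z$ is balanced if and only if $Z'$ is.
\end{lemma}

\begin{proof}
The sheaf $I\co_{Z'}$ is the relatively ample sheaf $\co(1)$. By Serre's theorems there is $n_0\geq1$ such that
\begin{equation}\label{serre}
I^n\xrightarrow{\sim}Rf_*(I^n\co_{Z'})\qquad\text{for } n\geq n_0.
\end{equation}
This proves the first assertion for $\co$.

Let $T_n$ be the total fibre of the square obtained by applying $R\Gamma((-)_{et},\bg_m)^\wedge$ to (\ref{square}). The thickenings $Y_n\subseteq Y_{n+1}$ and $Y_n'\subseteq Y'_{n+1}$ have square zero. Hence the fibre of $T_{n+1}\to T_n$ is the fibre of
\[ R\Gamma(Z,I^n/I^{n+1})\to R\Gamma(Z',I^n\co_{Z'}/I^{n+1}\co_{Z'}). \]
By (\ref{serre}) this fibre vanishes for $n\geq n_0$. Thus the tower $(T_n)_{n\geq n_0}$ is constant.

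We claim that the tower is also pro-zero. The complex $R\Gamma((-)_{et},\bg_m)^\wedge[-1]$ is the syntomic cohomology $\bz_p(1)^{syn}$ \cite{BL}[\S 7.5]. Elmanto and Morrow \cite{EM} construct, on $\bF_p$-schemes, a cartesian square
\[
\begin{CD}\bz(1)^{mot}@>>>\bz_p(1)^{syn}\\ @VVV @VVV\\ \bz(1)^{\mathbb A}@>>>L_{cdh}\bz_p(1)^{syn}\end{CD}
\]
whose lower terms are cdh sheaves. They prove that $\bz(1)^{mot}$ sends the system of squares (\ref{square}) to a cartesian square of pro-complexes. The lower terms send each individual square (\ref{square}) to a cartesian square. The claim follows, and therefore $T_n=0$ for $n\geq n_0$.

By \cite{Geisser}[Prop. 3.2], eh-cohomology sends (\ref{square}) to a cartesian square as well. For $n\geq n_0$ we obtain an exact triangle
\[ M(Z)\to M(Z')\oplus M(Y_n)\to M(Y_n')\to \]
and a similar one for $N$. The last assertion now follows from Lemma \ref{nil} and the additivity of $\chi$.
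\end{proof}

\begin{corollary}\label{cor}
Let $\X$ be regular of dimension $d$, proper and flat over $\Spec(\bz)$. If $R(\bF_p,d-1)$ holds, then $c_p(\X,1)$ is defined and equals $1$ in $\bq_p^\times/\bz_p^\times$. In particular $C(\X,1)=1$ if $d\leq4$.
\end{corollary}

\begin{proof}
Put $Z=\X_{\bF_p}$, and write $\chi_{et}$ and $\chi_{eh}$ for the Euler characteristics of $\co$ on $Z$ in the two topologies. By Prop. \ref{balanced}, the map $R\Gamma(Z_{et},\bz_p(1))\to R\Gamma(Z_{eh},\bz_p(1))$ has a finite cone of Euler characteristic $\chi_{et}-\chi_{eh}$. This is the statement of \cite{FS}[Prop. 2.2].

The rest of the argument is that of \cite{FS}[Prop. 2.1]. By \cite{FS}[Lemma 1], the logarithm identifies the fibre of
\[ R\Gamma(\X_{\bz_p,et},\bg_m)^\wedge\to R\Gamma(Z_{et},\bg_m)^\wedge \]
rationally with $R\Gamma(\X_{\bq_p},\co)$, and identifies its determinant with $p^{\chi_{et}}\det_{\bz_p}R\Gamma(\X_{\bz_p},\co)$. Together these two statements give the exact triangle of Conjecture $\mathbf D_p(\X,1)$ and, in the notation of \cite{FS}[Sec. 2],
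\[ d_p(\X,1)=p^{\chi_{et}-\chi_{eh}}\cdot p^{-\chi_{et}}. \]
Hence $c_p(\X,1)=p^{\chi_{eh}}d_p(\X,1)=1$.

Finally, $R(\bF_p,3)$ holds. Its first half is resolution of threefolds \cite{CP2}[Thm. 1.1]. Its second half follows from \cite{RG}[5.7.12] and principalization of ideals on regular threefolds by blowups in regular centres \cite{CP1}[Prop. 4.4].
\end{proof}

\begin{remark}\label{cone}
Let $C\subset\bp^2_{\bF_p}$ be a smooth quartic and let $Z\subset\bp^3_{\bF_p}$ be the projective cone over $C$. Then $Z$ is a normal quartic surface, so it is seminormal and $H^2(Z,\co)=\bF_p$.

The blowup $\widetilde Z$ of the vertex is a $\bp^1$-bundle over $C$, and the exceptional curve is a section. So $R\Gamma(\widetilde Z,\co)\to R\Gamma(C,\co)$ is an isomorphism. The blowup sequence and \cite{Geisser}[Thm. 4.7] give $R\Gamma(Z_{eh},\co)=\bF_p[0]$.

Therefore $H^2(Z_{eh},\co)\neq H^2(Z^{sn},\co)$, contrary to \cite{FS}[Cor. 2] and to its use in the proof of \cite{FS}[Prop. 2.2]. The d\'evissage there fails because, for a closed immersion $i:Y\to Z$, the \'etale sheaves $i^{-1}\co_Z$ and $\co_Y$ are different.
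\end{remark}

\section{The valuative criterion}\label{sec:val}

Let $k$ be a perfect field. No resolution hypothesis is made in this section. A \emph{modification} is a proper birational morphism of integral schemes.

For a $k$-scheme $Z$ let $\cK_Z$ be the derived direct image of the eh-sheaf $\co$ on $Z_{Zar}$. It is a complex of $\co_Z$-modules with $R\Gamma(U,\cK_Z)=R\Gamma(U_{eh},\co)$. If a modification $f:Z'\to Z$ is an isomorphism outside a closed subset $Y\subsetneq Z$, and $Y'=f^{-1}(Y)$, then \cite{Geisser}[Prop. 3.2] gives
\begin{equation}\label{Q}
Q_f:=\Cone(\cK_Z\to Rf_*\cK_{Z'})\cong\Cone(\cK_Y\to Rf_*\cK_{Y'}).
\end{equation}
Both $Y$ and $Y'$ have dimension $<\dim Z$.

\begin{prop}\label{criterion}
For $e\geq0$ the following statements are equivalent.

a) For every $Z$ of dimension $\leq e$, the complex $\cK_Z$ has coherent cohomology.

b) Let $A$ be a finitely generated $k$-domain of dimension $\leq e$ and $V\supseteq A$ a valuation ring of its fraction field. Then there is a finitely generated algebra $A\subseteq A'\subseteq V$ such that $H^i_{eh}(A)\to H^i_{eh}(A')$ is zero for all $i>0$.

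c) Every integral $Z$ of dimension $\leq e$ has a modification $h:Z'\to Z$ such that $\cK_Z\to Rh_*\cK_{Z'}$ factors through $Rh_*\co_{Z'}$.

If they hold, then $\bigoplus_iH^i(Z_{eh},\co)$ is finite dimensional for every proper $Z$ of dimension $\leq e$.
\end{prop}

The proof needs two lemmas. The first is a form of the passage to the Riemann--Zariski space used in \cite{HK}.

\begin{lemma}\label{limit}
For integral $Z$, the map
\[ \varinjlim_{Z'}H^i(Z',\co)\to\varinjlim_{Z'}H^i(Z'_{eh},\co) \]
is bijective, where $Z'$ runs through the modifications of $Z$.
\end{lemma}

\begin{proof}
Let $\tau$ be the morphism from the eh-topos to the big \'etale topos. Let $\cH$ be a cohomology sheaf of the cone of $\co\to R\tau_*\tau^*\co$, so that $\tau^*\cH=0$. The cone is bounded below, so it is enough to show that $\varinjlim H^a(Z'_{et},\cH)=0$ for all $a$.

By \cite{SGA4}[Exp. VI, 8.7], this colimit is the cohomology of the inverse limit of the topoi $Z'_{et}$, with coefficients in the colimit of the pullbacks of the sheaves $\cH|_{Z'}$. We show that this coefficient sheaf is zero.

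Let $W\to Z'$ be \'etale and $s\in\cH(W)$. By \cite{Geisser}[Prop. 2.3], $s$ vanishes on a proper eh-cover $W'\to W$. As $W$ is reduced, we may replace $W'$ by a reduced closed subscheme which is birational over $W$. By \cite{RG}[5.2.2] there is a modification $Z''\to Z'$ over which the strict transform $W''$ of $W'$ is flat.

Since $W\times_{Z'}Z''$ is \'etale over $Z''$, the proper birational morphism $W''\to W\times_{Z'}Z''$ is flat, hence an isomorphism. So $s$ vanishes on $W\times_{Z'}Z''$.
\end{proof}

\begin{lemma}\label{qc}
The sheaves $\cH^i(\cK_Z)$ are quasi-coherent, and $H^i(Z_{eh},\co)=0$ for $i>\dim Z$.
\end{lemma}

\begin{proof}
We use induction on $\dim Z$. The blowup sequence for a union of closed subschemes reduces us to integral $Z$. Every modification of an open subscheme of $Z$ is dominated by the restriction of a modification of $Z$. So Lemma \ref{limit} yields an exact sequence of $\co_Z$-modules
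\[ \cdots\to\varinjlim_f\cH^{i-1}(Q_f)\to\cH^i(\cK_Z)\to\varinjlim_fR^if_*\co_{Z'}\to\varinjlim_f\cH^i(Q_f)\to\cdots. \]
By (\ref{Q}) and induction, each $Q_f$ has quasi-coherent cohomology. Hence so does $\cK_Z$.

There is a similar exact sequence of global cohomology groups. In it, $H^i(Z',\co)=0$ for $i>\dim Z$, while $H^i(Z,Q_f)=0$ for $i\geq\dim Z$ by (\ref{Q}) and induction. This gives the second assertion.
\end{proof}

In particular, $\cK_Z$ is concentrated in degrees $[0,\dim Z]$. On an affine open $\Spec(A)$, the sheaf $\cH^i(\cK_Z)$ is associated with the module $H^i_{eh}(A)$.

\begin{proof}[Proof of Prop. \ref{criterion}]
a) $\Rightarrow$ b). Choose finitely many homogeneous generators of the $A$-module $\bigoplus_{i>0}H^i_{eh}(A)$. By Lemma \ref{limit} there is a modification $Z'\to\Spec(A)$ on which all of them come from Zariski cohomology classes of $\co_{Z'}$. Let $\Spec(A')\subseteq Z'$ be an affine neighbourhood of the centre of $V$. Then $A\subseteq A'\subseteq V$, and the generators vanish on $\Spec(A')$.

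b) $\Rightarrow$ c). We first construct a normal modification $f:Z_1\to Z$ such that
\begin{equation}\label{ghost}
f^{-1}\cH^i(\cK_Z)\to\cH^i(\cK_{Z_1})\quad\text{is zero for all } i>0.
\end{equation}
For each valuation ring $V$ of $k(Z)$ with a centre on $Z$, choose an affine neighbourhood $\Spec(A)$ of the centre and an algebra $A'$ as in b). The valuation rings containing $A'$ form an open neighbourhood of $V$ in the Riemann--Zariski space of $Z$. This space is quasi-compact, so finitely many such neighbourhoods cover it. Let $A_\nu\subseteq A'_\nu$ be the corresponding pairs.

Choose $g_1,\dots,g_m\in k(Z)$ containing a set of generators of every $A'_\nu$. Let $Z_1$ be the normalization of the closure of the graph of $(g_1,\dots,g_m)$ in $Z\times(\bp^1)^m$.

Each point $z\in Z_1$ is the centre of a valuation ring, which contains some $A'_\nu$. The chosen generators of $A'_\nu$ are morphisms $Z_1\to\bp^1$ that do not take the value $\infty$ at $z$. Hence $A'_\nu\subseteq\co_{Z_1,z}$, and near $z$ the morphism $f$ factors through $\Spec(A'_\nu)\to\Spec(A_\nu)$. By Lemma \ref{qc}, the stalk $\cH^i(\cK_Z)_{f(z)}$ is generated over $\co_{Z,f(z)}$ by $H^i_{eh}(A_\nu)$. This proves (\ref{ghost}).

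Repeat the construction to obtain a tower
\[ Z'=Z_e\to\cdots\to Z_1\to Z_0=Z. \]
Write $h_j:Z'\to Z_j$ for the projections and $h=h_0$. In the derived category of $h^{-1}\co_Z$-modules we get $e$ composable maps
\[ \tau^{>0}h_0^{-1}\cK_{Z_0}\to\tau^{>0}h_1^{-1}\cK_{Z_1}\to\cdots\to\tau^{>0}\cK_{Z'}. \]
All these complexes lie in degrees $[1,e]$, and all the maps are zero on cohomology.

If $K$ and $L$ lie in degrees $\leq r$ and $K\to L$ is zero on $\cH^r$, then $K\to L$ factors through $\tau^{\leq r-1}L$. Applying this for $r=e,e-1,\dots,1$ shows that the composite of the $e$ maps is zero. So $h^{-1}\cK_Z\to\cK_{Z'}$ factors through $\cH^0(\cK_{Z'})$.

This last sheaf is the structure sheaf of the seminormalization of $Z'$ (see \cite{HK}, or \cite{FS}[Lemma 4] for $k=\bF_p$). Since $Z'$ is normal, it equals $\co_{Z'}$. Statement c) follows by adjunction.

c) $\Rightarrow$ a). We use induction on $\dim Z$ and reduce as before to integral $Z$. Take $h$ as in c) and consider the exact sequence
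\[ \cH^{i-1}(Q_h)\to\cH^i(\cK_Z)\xrightarrow{u}R^ih_*\cK_{Z'}. \]
The first term is coherent by (\ref{Q}), the induction hypothesis and the properness of $h$. The image of $u$ is a quasi-coherent subquotient of the coherent sheaf $R^ih_*\co_{Z'}$. Hence $\cH^i(\cK_Z)$ is coherent.

Finally, if $Z$ is proper and a) holds, then $R\Gamma(Z_{eh},\co)=R\Gamma(Z,\cK_Z)$ is the cohomology of a bounded complex with coherent cohomology sheaves, so it is finite dimensional.
\end{proof}

\begin{remark}
By Lemma \ref{limit}, each individual class in $H^i_{eh}(A)$ with $i>0$ vanishes on some finitely generated $A'\subseteq V$. Condition b) asks for a single $A'$ that works for all classes. It holds for $e\leq3$ by \cite{CP1}, \cite{CP2} and \cite{Geisser}[Thm. 4.7]. For $e\geq4$ this uniformity is what we have not proved.
\end{remark}

\end{document}
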